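\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem*{main}{Main Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\newcommand{\M}{\mathbb M}
\newcommand{\PP}{\mathbb P}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \emph{#2}\par\smallskip}

\begin{document}

\title[Moufang sets of odd type]{A short classification of hereditarily proper
Moufang sets of finite Morley rank of odd type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
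Wiscons proved that an infinite hereditarily proper Moufang set of finite Morley
rank and odd type is the projective line over an algebraically closed field if
its Hua subgroups are nilpotent, or, apart from one unresolved configuration, if
they are $L$-groups. We give a short proof that needs no hypothesis on the Hua
subgroups and leaves no exceptional configuration. It works directly with fixed
points of involutions and uses no earlier theorem about Moufang sets.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{Moufang set} is a set $X$, $|X|\ge3$, with subgroups $U_x\le\Sym(X)$
for $x\in X$, such that $U_x$ fixes $x$ and is regular on $X\setminus\{x\}$, and
the $U_x$ form a conjugacy class of subgroups of $G=\langle U_x:x\in X\rangle$.
The $U_x$ are the \emph{root groups}, and $G$ is the \emph{little projective
group}. It is $2$-transitive, and its two-point stabilizers are the \emph{Hua
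subgroups}. The Moufang set is \emph{proper} if these are nontrivial. The
standard example $\M(F)$ is the projective line $\PP^1(F)$ over a field $F$, with
$G=\PSL_2(F)$ and with the translations as $U_\infty$.

The Moufang set has \emph{finite Morley rank} if $X$, $G$, the action and the
root groups are definable in a structure of finite Morley rank. (Throughout,
``definable'' includes ``interpretable''.) It has \emph{odd type} if the Sylow
$2$-subgroups of $G$ are finite extensions of a nontrivial \emph{$2$-torus}, that
is, of a nontrivial divisible abelian $2$-group. Then $G$ has no infinite
elementary abelian $2$-subgroup.

Call $Y\subseteq X$, $|Y|\ge 3$, a \emph{Moufang subset} if for every $y\in Y$
the group
\[V_y=\{u\in U_y: Yu=Y\}\]
is transitive on $Y\setminus\{y\}$. The $V_y$ make $Y$ a Moufang set. Up to
translation by $G$, these are the Moufang sets induced by ``root subgroups'' in
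the language of \cite{W14}. An infinite Moufang set of finite Morley rank is
\emph{hereditarily proper} if all its infinite definable Moufang subsets,
including $X$, are proper.

\subsection*{Previous results}
It is conjectured that every infinite proper Moufang set of finite Morley rank is
$\M(F)$ for an algebraically closed field $F$; see \cite[Question~B.17]{BN}. To
our knowledge, the best results in odd type, and their only proofs, are those of
Wiscons \cite[Theorems~A and~B]{W14}. Let $\M$ be an infinite hereditarily proper
Moufang set of finite Morley rank of odd type.
\begin{enumerate}
\item[(A)] If the Hua subgroups are nilpotent, then $\M\cong\M(F)$ with $F$
algebraically closed.
\item[(B)] If the Hua subgroups are $L$-groups (their infinite definable simple
sections of odd type are algebraic), then the same holds, unless the root groups
are simple of degenerate type and the Hua subgroups have Pr\"ufer $2$-rank at
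least $2$.
\end{enumerate}
His proof analyses the invariant subgroups of a root group in order to reduce to
abelian root groups. It then applies Segev's theorem that such Moufang sets are
special \cite{S09}, and the classification theorems of De Medts--Tent \cite{DT}
and Wiscons \cite{W11}. The last of these is the source of the $L$-hypothesis.

\subsection*{What is new}
We prove the following, which contains both (A) and (B).

\begin{main}
Let $\M$ be an infinite hereditarily proper Moufang set of finite Morley rank
whose little projective group has no infinite elementary abelian $2$-subgroup.
Then $\M$ is definably isomorphic to $\M(F)$ for a definable algebraically closed
field $F$ of characteristic not~$2$.
\end{main}

The proof is a single induction with three parts.
\begin{enumerate}
\item By induction, a nontrivial element fixes either finitely many points or a
projective line. An involution acting on a projective line has fixed points
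there (Section~\ref{s:lines}).
\item This forces every involution to have exactly two fixed points
(Section~\ref{s:inv}).
\item A relation $wrw=rwr$ between two involutions then produces the field
(Section~\ref{s:field}).
\end{enumerate}
The first two parts already show that the root groups are abelian, so they
replace the whole reduction in \cite{W14}. The third replaces its appeal to
\cite{S09,DT,W11}. We also dispense with the Segev--Weiss irreducibility theorem
\cite{SW}, central extensions of $\PSL_2$, connectedness of centralizers of tori,
generalized Fitting subgroups and linearization theorems. The results we quote
are listed in Section~\ref{s:facts}. They are general facts on groups and fields
of finite Morley rank, and those that go beyond textbook material are all used in
\cite{W14} as well.

Induction through fixed-point sets and the genericity argument in
Lemma~\ref{l:torus} are ideas taken from \cite{W14}. The dihedral argument in
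Section~\ref{s:inv} is of the classical Brauer kind. The field in
Section~\ref{s:field} is a variant of the centroid studied by Gr\"uninger
\cite{G24}. The computation that gives its addition is a form of Hua's identity;
for the prime field, compare De Medts--Segev \cite[Proposition~4.6]{DS}.

\section{Background}\label{s:facts}

Groups act on the right. We use freely the basic properties of rank, degree and
connected components \cite{BN}, including Zilber's theorem that connected
definable subgroups generate a connected definable subgroup. The property of
having no infinite elementary abelian $2$-subgroup passes to definable sections,
because Sylow $2$-subgroups map onto Sylow $2$-subgroups \cite{PW}. An infinite
abelian $2$-group with this property contains a nontrivial $2$-torus.

In the following facts all groups and fields have finite Morley rank. We write
$d(g)$ for the smallest definable subgroup containing $g$. It is abelian, and any
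element that inverts $g$ inverts $d(g)$.

\begin{fact}[{\cite[Chapter~5]{BN}, \cite[I, \S2]{ABC}}]\label{f:lift}
If $K$ is a definable normal subgroup and $gK$ is a $2$-element of the quotient,
then $gK\cap d(g)$ contains a $2$-element. In a group without involutions, every
element has a unique square root.
\end{fact}

\begin{fact}[{\cite[I, Lemma~10.3]{ABC}, \cite[Proposition~9.1]{BBC}}]\label{f:aut}
\textup{(a)} A definable involutory automorphism of a connected group that has
finitely many fixed points is inversion.
\textup{(b)} If a four-group $E$ acts definably on a group $U$ without
involutions, then $U=\langle C_U(e):1\ne e\in E\rangle$.
\end{fact}

\begin{fact}[{\cite{C05}, \cite[Theorem~3]{BC}}]\label{f:tori}
Let $G$ be connected with no infinite elementary abelian $2$-subgroup, and let
$T$ be a maximal $2$-torus. Then every $2$-torus and every $2$-element of $G$
lies in a conjugate of $T$, and $\bigcup_{g\in G}C_G(T)^g$ is generic in $G$.
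\end{fact}

\begin{fact}[{\cite[Chapter~8]{BN}}]\label{f:field}
An infinite field is algebraically closed and has no nontrivial definable group
of automorphisms.
\end{fact}

\begin{fact}[{\cite[Th\'eor\`eme~4]{P01}}]\label{f:GL2}
A definable subgroup of $\GL_2(F)$ is solvable-by-finite or contains $\SL_2(F)$.
\end{fact}

\section{Lines}\label{s:lines}

From now on $(X,(U_x))$ satisfies the hypotheses of the Main Theorem, and we
assume the theorem for Moufang sets whose underlying set has smaller rank. Fix
distinct points $0,\infty\in X$. Put $U=U_\infty$, and let $H$ and $N$ be the
pointwise and setwise stabilizers of $\{0,\infty\}$ in $G$. Thus $H\neq1$,
$|N:H|=2$ and $G_\infty=U\rtimes H$. We write $\Fix(g)$ for the set of fixed
points of $g$ in $X$. For $x\ne y$ and $u\in U_y$,
\begin{equation}\label{e:comm}
\text{if $g\in G$ fixes $y$, $x$ and $xu$, then $g$ commutes with $u$,}
\end{equation}
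because $u^g$ is an element of $U_y$ that also takes $x$ to $xu$.

\begin{lemma}\label{l:conn}
If $Y$ is an infinite definable Moufang subset, then the groups $V_y$ and
$G(Y)=\langle V_y:y\in Y\rangle$ are definable and connected. The groups $U$, $G$
and $H$ are connected.
\end{lemma}

\begin{proof}
The setwise stabilizer of $Y$ is $2$-transitive on $Y$. Its connected component
is normal and acts nontrivially on the infinite set $Y$, hence transitively. So
$Y$ has degree $1$, and so does $V_y$, which is in definable bijection with
$Y\setminus\{y\}$. Zilber's theorem now applies to $G(Y)$. The case $Y=X$ covers
$U$ and $G$. Finally, for $n\in N\setminus H$ the map $(u,h,u')\mapsto uhnu'$ is
a bijection from $U\times H\times U$ to the generic set $G\setminus G_\infty$. So
$H$ has degree $1$.
\end{proof}

A \emph{line} is an infinite set of the form $\Fix(g)$ with $1\ne g\in G$.

\begin{lemma}\label{l:line}
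A line $L$ is a Moufang subset, and $G(L)$ centralizes the pointwise stabilizer
of $L$. Moreover, $L$ can be definably identified with $\PP^1(F_L)$, for an
algebraically closed field $F_L$ of characteristic not $2$, so that both $G(L)$
and the setwise stabilizer of $L$ induce exactly $\PGL_2(F_L)$.
\end{lemma}

\begin{proof}
The first sentence follows from \eqref{e:comm}. The Moufang set $L$ is
hereditarily proper, and its little projective group is a definable section of
$G$ by Lemma~\ref{l:conn}. Since $V_y$ is a proper subgroup of the connected
group $U_y$, we have $\rk L<\rk X$. By induction $L$ is some $\M(F_L)$, and
$G(L)$ induces $\PSL_2(F_L)=\PGL_2(F_L)$, which is $3$-transitive. An element of
$G$ that preserves $L$ and fixes the three standard points of $\PP^1(F_L)$
normalizes the translations and the dilations, so it induces an automorphism of
$F_L$. These automorphisms form a definable group, which is trivial by
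Fact~\ref{f:field}.
\end{proof}

In particular:
\begin{equation}\label{e:two}
\text{an involution that preserves a line fixes all, or exactly two, of its
points.}
\end{equation}

\begin{lemma}\label{l:torus}
Every $2$-torus and every $2$-element of $G$ fixes at least two points. The root
groups have no involutions, and $H$ contains a nontrivial $2$-torus.
\end{lemma}

\begin{proof}
We first find $h\ne1$ that fixes at least two points and centralizes a maximal
$2$-torus $T$ of $G$. If there is a line $L$, lift an involution of $\PGL_2(F_L)$
to a $2$-element $h\in G(L)$ by Fact~\ref{f:lift}, and apply Fact~\ref{f:tori}.
If there is no line, consider the triples $(x,y,h)$ with $x\ne y$ and
$1\ne h\in G_{x,y}$. They form a set of rank $2\rk X+\rk H=\rk G$, which projects
to $G$ with finite fibres. The image is generic in the connected group $G$, so it
meets the generic set in Fact~\ref{f:tori}. This gives $h$.

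Now $T$ preserves $\Fix(h)$. Being divisible, $T$ fixes pointwise every finite
set that it preserves. So either $T$ fixes $\Fix(h)$ pointwise, or $\Fix(h)$ is a
line on which some element of $T$ induces an involution. In the second case $T$
preserves, hence fixes, the two fixed points of that involution. The first claim
now follows from Fact~\ref{f:tori}.

A nontrivial element of a root group has only one fixed point, so it is not an
involution. Finally, $N\setminus H$ contains a $2$-element by Fact~\ref{f:lift}.
So $T\ne1$, and a conjugate of $T$ lies in $H$.
\end{proof}

\section{Involutions}\label{s:inv}

\begin{lemma}\label{l:finite}
Some involution of $G$ has only finitely many fixed points.
\end{lemma}

\begin{proof}
Suppose instead that $L_i=\Fix(i)$ is a line for every involution $i$.

\step{1}{Let $g\ne1$ commute with an involution $i$ and fix $L_i$ pointwise. Then
$\Fix(g)=L_i$, and if $g$ is an involution, then $g=i$.}

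The involution $i$ preserves the line $\Fix(g)$ and fixes infinitely many of its
points, so $\Fix(g)=L_i$ by \eqref{e:two}. If $g$ were an involution other than
$i$, then $i$, $g$ and $ig$ would all have fixed set $L_i$. For $y\in L_i$ they
would all have the same centralizer $V_y<U_y$, contrary to Fact~\ref{f:aut}(b).

\step{2}{If $j\in H$ is an involution, then the centre of $C_H(j)$ contains a
nontrivial $2$-torus.}

Put $L=L_j$ and $A=G(L)\cap H$, and let $K$ be the pointwise stabilizer of $L$.
By Lemma~\ref{l:line},
\[ [A,K]=1,\qquad A\le C_H(j)\le AK,\qquad A/(A\cap K)\cong F_L^\times .\]
So commutators in $A$ are central, and they define a bimultiplicative map on
$F_L^\times\times F_L^\times$. If $a\in A$ has finite order $n$, then
$[a,b^n]=[a^n,b]=1$ for all $b\in A$. As $F_L^\times$ is divisible, $a$ is
central in $A$, hence in $C_H(j)$. By Fact~\ref{f:lift}, $A$ has infinitely many
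$2$-elements. They form a central subgroup of $C_H(j)$, which contains a
nontrivial $2$-torus.

\step{3}{Every four-group $E\le G$ lies in a $2$-torus.}

By \eqref{e:two}, $E$ fixes two points, so we may assume $E\le H$. The group
$C=C_H(E)$ acts on each line $L_e$, $1\ne e\in E$, fixing $0$ and $\infty$, hence
through an abelian group. So its derived group centralizes each $C_U(e)$, hence
$U$ by Fact~\ref{f:aut}(b), and is therefore trivial. Thus $C$ is abelian and has
a largest $2$-torus $T$.

Let $1\neq j\in E$. The group $\{c\in C:c^2=1\}$ acts on $L_j$ with kernel
$\langle j\rangle$, by Step~1, and with image of order at most $2$. So it equals
$E$. The torus of Step~2 lies in $C$, so it contains an involution
$i\in E\cap T$. If $i=j$, then $j\in T$. Otherwise $E=\langle i,j\rangle$. By
Fact~\ref{f:tori}, some $2$-torus of $H$ contains $j$. It lies in $C_H(j)$, so it
also centralizes $i$ and lies in $C$. Again $j\in T$.

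\step{4}{If $w\in N\setminus H$ is an involution, then $M=C_H(w)$ has at most one
involution.}

Put $L=L_w$. Since $M$ fixes $0\notin L$, Step~1 shows that $M$ acts faithfully
on $L$. So we may regard $M$ as a definable subgroup of $\PGL_2(F_L)$.

No element of $M$ has exactly one fixed point on $L$. Indeed, let $g\in M$ fix
$p\in L$, and let $u\in U_p$ take $0$ to $\infty$. Then $g$ centralizes $u$ by
\eqref{e:comm}, and $w$ inverts $u$ because $u^w\in U_p$ takes $\infty$ to $0$.
The same then holds for the unique square root $v\in U_p$ of $u$. The point
$q=0v\ne p$ is fixed by $g$, and it lies in $L$ since $qw=\infty v^{-1}=q$.

Thus $M$ has no nontrivial unipotent element. By Fact~\ref{f:GL2}, applied to the
preimage of $M$, it is solvable-by-finite. By the Lie--Kolchin theorem, a
subgroup $M_1$ of finite index fixes a point of $L$. Having no nontrivial
unipotent element, $M_1$ embeds in $F_L^\times$, so it has at most one
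involution. Every $2$-torus of $M$ lies in $M_1$. It therefore suffices to show
that each involution $j\in M$ lies in a $2$-torus of $M$.

By Step~3, $\langle j,w\rangle$ lies in a $2$-torus $T$ of $G$, of Pr\"ufer rank
at least $2$. By Lemma~\ref{l:torus}, $T$ fixes two points of $L_j$, so it acts
on $L_j$ through the multiplicative group of a field. The kernel of this action
thus contains a nontrivial $2$-torus $S$. Then $S$ fixes $0,\infty\in L_j$ and
centralizes $w$, so $S\le M$. By Step~1, $j\in S$.

\step{5}{The contradiction.}

By $2$-transitivity there is an involution $w\in N\setminus H$. Let $j$ be any
involution of $H$. Since $wj\in N\setminus H$, the group $d(wj)\le N$ contains an
involution $k$, by Fact~\ref{f:lift}. Both $w$ and $j$ invert $wj$, so both
commute with $k$. Also $k\ne w$, for otherwise $w$ and $j$ would commute and $k$
would be $wj$. If $k\in H$, then $k\in C_H(w)$. If $k\notin H$, then $kw$ and $j$
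are involutions in $C_H(k)$, so $j=kw\in C_H(w)$ by Step~4. In both cases
$C_H(w)$ contains an involution $i$ that commutes with $j$.

By Step~4, $i$ does not depend on $j$. So $i$ commutes with every involution of
$H$, and its $H$-conjugates generate an elementary abelian, hence finite,
$2$-group. As $H$ is connected, $i$ is central in $H$, and so in
$N=H\langle w\rangle$.

By \eqref{e:two}, the four-group $\langle i,w\rangle$ has a conjugate in $H$. So
$H$ contains an involution $j\ne i$. By Step~1, $i$ interchanges two points of
$L_j$. Since $G(L_j)$ centralizes $j$ and is $2$-transitive on $L_j$, some
conjugate $w'$ of $i$ centralizes $j$ and interchanges $0$ and $\infty$. Then
$C_H(w')$ contains both $i$ and $j$, contrary to Step~4.
\end{proof}

\begin{proposition}\label{p:inv}
Every involution of $G$ has exactly two fixed points. Any two distinct points
$x,y$ are fixed by a unique involution $\iota_{xy}$, and it inverts $U_x$. In
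particular, $U$ is abelian.
\end{proposition}

\begin{proof}
By Lemmas~\ref{l:torus} and~\ref{l:finite} and $2$-transitivity, $x$ and $y$ are
fixed by an involution with finitely many fixed points. By Fact~\ref{f:aut}(a),
any such involution inverts $U_x$, so it acts by $yu\mapsto yu^{-1}$ for
$u\in U_x$. Hence there is only one, say $\iota_{xy}$, and it fixes only $x$ and
$y$, as $U_x$ has no involutions. By uniqueness, $\iota_{xy}$ commutes with every
element that preserves $\{x,y\}$.

Put $\iota=\iota_{0\infty}$. By Lemma~\ref{l:torus} it remains to show that $H$
has no involution $j\ne\iota$. If it has, then $j$ and $j\iota$ are involutions
whose fixed sets are lines. Choose $a\in\Fix(j)\setminus\{0,\infty\}$ and put
$b=a\iota\neq a$. Then $j\iota$ interchanges $a$ and $b$, so it commutes with
$\iota_{ab}$. Thus $\iota_{ab}$ preserves the line $\Fix(j\iota)$ and fixes none
of its points, contrary to \eqref{e:two}.
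\end{proof}

\section{The field}\label{s:field}

Write $U$ additively and identify it with $X\setminus\{\infty\}$ by
$u\mapsto 0u$. Then $U$ acts by translations, $H$ acts faithfully by
automorphisms of $U$, and $\iota_{0\infty}=-1$ is central in $N$. The involutions
fixing $\infty$ are the maps $x\mapsto 2b-x$, and $U$ is uniquely $2$-divisible.
Hence
\begin{equation}\label{e:unique}
\text{for distinct $x,y,z\in X$, exactly one involution fixes $x$ and
interchanges $y$ and $z$.}
\end{equation}
Let $J$ be the set of involutions in $N\setminus H$. For $0\ne a\in U$, let $w_a$
be the unique element of $J$ that fixes $a$. Its fixed points are $\pm a$. Define
\[
\Lambda=\{\lambda\in\Aut(U):(x\lambda)w=(xw)\lambda^{-1}
\text{ for all } 0\neq x\in U,\ w\in J\},\qquad F=\Lambda\cup\{0\}.
\]
If we let $\lambda$ fix $\infty$, the condition says that every $w\in J$ inverts
$\lambda$ in $\Sym(X)$. So $\Lambda$ contains $\pm1$, is closed under inverses,
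and commutes with all products $ww'\in H$, where $w,w'\in J$.

\begin{lemma}\label{l:field}
$F$ is a definable subfield of $\End(U)$ of characteristic not $2$, and
$w\lambda^2\in J$ for all $w\in J$ and $\lambda\in\Lambda$.
\end{lemma}

\begin{proof}
Let $1\ne\lambda\in\Lambda$. We first show that $\delta=1-\lambda$ lies in
$\Lambda$. Take any $a\in U$ with $a\delta\ne0$, and let $r$ be the involution
$x\mapsto a-x$. The involutions $w_arw_a$ and $rw_ar$ both fix $0$ and
interchange $a$ and $\infty$, so they are equal by \eqref{e:unique}. Put
$b=(a\delta)w_a$ and apply both to $a\lambda$:
\begin{align*}
w_arw_a&:\quad a\lambda\ \mapsto\ a\lambda^{-1}\ \mapsto\ -a\delta\lambda^{-1}
\ \mapsto\ -b\lambda,\\
rw_ar&:\quad a\lambda\ \mapsto\ a\delta\ \mapsto\ b\ \mapsto\ a-b .
\end{align*}
Hence $b\delta=a$. For $w\in J$ the automorphism $w_aw$ commutes with $\delta$.
Applying it to $b\delta=a$ gives
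\begin{equation}\label{e:hua}
\bigl((a\delta)w\bigr)\delta=aw\qquad\text{whenever $a\delta\ne0$ and $w\in J$.}
\end{equation}
So a nonzero value $a\delta$ determines $a$. As $\delta$ is a nonzero
homomorphism, it is injective. Then \eqref{e:hua} holds for all $a\ne0$, which
shows that $\delta$ is surjective and lies in $\Lambda$.

Next let $\lambda\in\Lambda$ and $w\in J$. Since $\lambda$ normalizes $U_\infty$
and is inverted by $w$, it normalizes $U_0=U_\infty^w$, and hence
$G=\langle U_0,U_\infty\rangle$. Therefore $w\lambda^2=\lambda^{-1}w\lambda\in J$.
It follows that $\lambda^2=w(w\lambda^2)$ lies in $H$ and commutes with
$\Lambda$. Then $2\lambda=1+\lambda^2-(1-\lambda)^2$ commutes with $\Lambda$, and
so does $\lambda$, because $U$ has no involutions. Thus $\Lambda$ is commutative,
hence closed under products. As $\lambda-\mu=\lambda(1-\lambda^{-1}\mu)$, the set
$F$ is a field. Its characteristic is not $2$, again because $U$ has no
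involutions.

Finally, $Z=\Lambda\cap H$ is definable and contains all nonzero squares of $F$.
Every element of $F$ is a difference of two squares, so
$F=\{z-z':z,z'\in Z\cup\{0\}\}$. Hence $F$ and its action on $U$ are definable.
\end{proof}

\begin{lemma}\label{l:sharp}
If $w,w'\in J$ agree at a nonzero point of $U$, then $w=w'$.
\end{lemma}

\begin{proof}
Suppose that $h=ww'\ne1$. The map $\varphi=h-1$ is $F$-linear and has nonzero
kernel.

If the kernel is infinite, then $\Fix(h)$ is a line. It is preserved by $w$,
which inverts $h$. By \eqref{e:two}, $w$ fixes a point $a$ of this line. Then so
does $w'=wh$, and $w=w_a=w'$, a contradiction.

If the kernel is finite, then $\varphi$ is surjective, as $U$ is connected. So
the groups $K_n=\ker\varphi^n$ are finite and strictly increasing. The connected
group $d(h)^\circ$ acts trivially on each of them, and it contains $h^m$ for some
$m\ge1$. Thus $K_{m+1}$ is annihilated by both $h^m-1$ and $(h-1)^{m+1}$. The
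greatest common divisor of the polynomials $\xi^m-1$ and $(\xi-1)^{m+1}$ in
$F[\xi]$ divides $(\xi-1)^m$. So $K_{m+1}=K_m$, a contradiction.
\end{proof}

\begin{lemma}\label{l:infinite}
Every $2$-element $t\in H$ lies in $\Lambda$.
\end{lemma}

\begin{proof}
Let $w\in J$. By induction on the order of $t$ we may assume that $w$ inverts
$t^2$, so that $wt^2\in J$. By Fact~\ref{f:lift}, $wt$ commutes with a
$2$-element $k\in N\setminus H$. By Lemma~\ref{l:torus} and
Proposition~\ref{p:inv}, $k$ has exactly two fixed points. As $k$ commutes with
$-1$, they are $\pm b$ for some $0\ne b\in U$. Hence $bwt=\varepsilon b$ with
$\varepsilon=\pm1$, and so $(bt^{-1})w=\varepsilon b$. Now the elements $wt^2$
and $t^{-1}wt$ of $J$ both take $b$ to $\varepsilon bt$. They are equal by
Lemma~\ref{l:sharp}, which means that $w$ inverts $t$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Lemmas~\ref{l:torus} and~\ref{l:infinite}, $F$ is infinite, so it is
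algebraically closed by Fact~\ref{f:field}. Since $U$ has finite rank, it has
finite dimension over $F$. Fix $0\ne a\in U$ and put $w=w_a$.

Let $0\ne b\in U$. The invertible linear map $ww_b$ has an eigenvector $x$, and
we may write its eigenvalue as $\lambda^2$ with $\lambda\in\Lambda$. Then the
elements $w_b$ and $w\lambda^2$ of $J$ both take $xw$ to $x\lambda^2$. So
$w_b=w\lambda^2$ by Lemma~\ref{l:sharp}. This involution fixes $a\lambda$, so
$b=\pm a\lambda$.

Thus $U=aF$. Identify $X$ with $\PP^1(F)$ by $a\lambda\leftrightarrow\lambda$.
Then $U_\infty$ is the group of translations and $w$ is
$\lambda\mapsto\lambda^{-1}$. The other root groups are $U_0=U_\infty^w$ and its
conjugates under translations. So the Moufang set is $\M(F)$.
\end{proof}

\end{document}
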